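\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\Sy{\mathfrak{S}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\reg{{\rm reg}}
\def\tr{{\rm tr}}
\def\Hom{{\rm Hom}}
\def\Ind{{\rm Ind}}

\begin{document}

\title{Complex Reflection Groups and the Full Symmetry of Fake Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

{\small We define fake degrees, recall their known symmetries, and describe the results of this paper.}
\vskip3mm

Let $V$ be a complex vector space of dimension $n$ and $P$ its ring of polynomial functions. Let $W\subset GL(V)$ be a finite complex reflection group, with degrees $d_1,\dots,d_n$. We also fix a finite group $G\subset GL(V)$ in which $W$ is normal. The main case is $G=W$, but every finite linear group can serve as $G$, with $W$ the subgroup generated by its reflections.

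Let $\cA$ be the set of reflection hyperplanes of $W$, and $\cC$ the set of $G$-orbits in $\cA$. The pointwise stabilizer $W_H$ of $H\in C\in\cC$ is cyclic, of order $e_H=e_C$. We write $\hat G$ for the set of irreducible representations of $G$.

\begin{defn}
Let $E$ be a finite dimensional representation of $G$. Its \emph{module of covariants} is
\[M(E)=\{f:V\to E\text{ polynomial};\ f(wv)=wf(v)\text{ for all }w\in W\}.\]
It is a graded free $P^W$-module, on which $G$ acts by $(gf)(v)=gf(g^{-1}v)$. The \emph{fake degree} of $E$ is the polynomial $R_E$ given by
\[\sum_{d\geq0}\dim M(E)_d\,T^d=\frac{R_E(T)}{\prod_{l=1}^n(1-T^{d_l})}.\]
\end{defn}

Thus $R_E$ is the graded multiplicity of $E^*$ in the coinvariant algebra. It is denoted $F_{E^*}$ in \cite{Op}, whose main theorem may be summarized as follows.

\begin{thm}[Opdam {\cite[Theorem 4.2]{Op}}]\label{thm:opdam}
Let $G=W$. The monodromy of the Knizhnik-Zamolodchikov (KZ) connection attaches to each element of $\prod_C\Z/e_C\Z$ an operation on representations of $W$. On irreducible representations, this operation multiplies the fake degree by an explicit power of $T$.
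\end{thm}

This explained the semi-palindromicity found by Malle \cite{Ma}. Berest and Chalykh \cite{BC} proved Opdam's conjecture that the operations attached to integral parameters, the \emph{KZ twists}, compose additively. They also gave a second proof of Theorem~\ref{thm:opdam}. Gordon and Griffeth \cite{GG} applied the twists to Catalan numbers. Building on \cite{BC}, Griffeth \cite{Gr} showed that the group $\Sy=\prod_C\Sy_{e_C}$ acts on the parameters of the rational Cherednik algebra, preserving the spherical subalgebra and the Hecke algebra. The extension of Theorem~\ref{thm:opdam} to $\Sy$ can be drawn from this by comparing standard modules, so we do not claim that special case as new.

The permutations of $\hat W$ that come from KZ monodromy are given by an action of a product $\Gamma$ of extended affine symmetric groups. This group contains $\Sy$ and the lattice of KZ twists. We prove three results about it.

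The first, Theorem~\ref{thm:main}, extends the symmetry to tensor products. To \emph{every} representation $U$ we attach an explicit product of symmetric groups $\Sy_U\subset\Gamma$, equal to $\Sy$ when $U$ is trivial, such that
\[R_{U\otimes\sigma E}(T)=T^{c_E(\sigma)}R_{U\otimes E}(T)\qquad(\sigma\in\Sy_U,\ E\in\hat G).\]
The identity comes from a $G$-equivariant isomorphism of modules of covariants. It therefore also applies to reflection cosets and to arbitrary finite linear groups. For $G=W$, no other element of $\Sy$ satisfies it for all $E$.

The second, Theorem~\ref{thm:char}, is a closed formula for the character of $\sigma E$ at every group element. It replaces the monodromy in the definition of the operations by a finite computation in the group algebra.

The third, Theorem~\ref{thm:converse}, is the converse of the symmetry. \emph{For every complex reflection group, the permutations of $\hat W$ that come from KZ monodromy and preserve all fake degrees up to powers of $T$ are exactly those given by $\Sy$.}

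The proofs of the first two results use neither the classification nor the freeness of Hecke algebras. The proof of the third uses both.

\section{Local data and affine permutations}

{\small We introduce the groups that will act on representations.}
\vskip3mm

For $H\in\cA$ choose a linear form $\alpha_H$ with kernel $H$, and put $\pi_C=\prod_{H\in C}\alpha_H$. Let $s_H\in W_H$ have determinant $\zeta_H=\exp(2\pi i/e_H)$. For $j\in\Z$, let $E_{H,j}$ be the $\zeta_H^j$-eigenspace of $s_H$ on $E$, and let $\varepsilon_{H,j}\in\C[W_H]$ be the projection onto it. The numbers $n_{C,j}(E)=\dim E_{H,j}$, for $H\in C$, are the \emph{local data} of $E$. We need Molien's formula and Gutkin's formula \cite[Lemma 2.1]{Op}:
\begin{align}
\frac{R_E(T)}{\prod_l(1-T^{d_l})}&=\frac1{|W|}\sum_{w\in W}\frac{\chi_E(w)}{\det(1-Tw^{-1})},\label{eq:molien}\\
R_E'(1)&=\sum_{C\in\cC}|C|\sum_{j=0}^{e_C-1}j\,n_{C,j}(E).\label{eq:gutkin}
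\end{align}

\begin{defn}
Let $\Gamma$ be the group of families $\sigma=(\sigma_C)_{C\in\cC}$ of bijections of $\Z$ such that $\sigma_C(j+e_C)=\sigma_C(j)+e_C$. For $E\in\hat G$, put
\[c_E(\sigma)=\frac1{\dim E}\sum_{C\in\cC}|C|\sum_{j=0}^{e_C-1}(\sigma_C(j)-j)\,n_{C,j}(E).\]
\end{defn}

We have $\Gamma=\Sy\ltimes L$. Here $\Sy$ consists of the $\sigma$ for which each $\sigma_C$ preserves $\{0,\dots,e_C-1\}$. The lattice $L$ consists of the \emph{translations} $j\mapsto j+e_Ck_{C,j}$, where $k_{C,j}\in\Z$ depends only on $j$ modulo $e_C$.

\begin{defn}
For a representation $U\neq0$, let $\Sy_U$ be the group of $\sigma\in\Gamma$ such that
\[\Big\lfloor\frac{\sigma_C(j)+u}{e_C}\Big\rfloor=\Big\lfloor\frac{j+u}{e_C}\Big\rfloor
\quad\text{for all $C,j,u$ with }n_{C,u}(U)\neq0.\]
\end{defn}

Concretely, cut $\Z$ just before each integer $-u$ with $n_{C,u}(U)\ne0$. The condition says that $\sigma_C$ preserves each of the resulting intervals. So $\Sy_U$ is a product of symmetric groups, and $\Sy_U=\Sy$ if $U$ is trivial.

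\section{The Knizhnik-Zamolodchikov connection}

{\small We find a normal form of the connection near a hyperplane, and use it to make $\Gamma$ act on $\hat G$.}
\vskip3mm

A \emph{parameter} is a family $\kappa=(\kappa_{C,j})$ of complex numbers, periodic in $j$ modulo $e_C$. We write $\kappa_{H,j}=\kappa_{C,j}$ for $H\in C$. The KZ equation for an $E$-valued function $\phi$ on $V^\reg=V\setminus\bigcup_{H\in\cA}H$ is
\begin{equation}\label{eq:kz}
d\phi+\sum_{H\in\cA}a_H\frac{d\alpha_H}{\alpha_H}\,\phi=0,\qquad
a_H=\sum_{j=0}^{e_H-1}\kappa_{H,j}\,\varepsilon_{H,j}.
\end{equation}
It is integrable (\cite{BMR}, \cite[Theorem 3.2]{Op}). It is $G$-equivariant because $ga_Hg^{-1}=a_{gH}$.

Let $B$ be the group of all lifts of elements of $G$ to the universal cover of $V^\reg$. For $G=W$ this is the braid group. Let $E^\kappa$ be the space of solutions of \eqref{eq:kz} on the universal cover. An element $b\in B$ over $g\in G$ acts on it by $(b\phi)(v)=g\phi(b^{-1}v)$. Evaluation at a base point identifies $E^\kappa$ with $E$, and the matrix of $b$ is then an entire function of $\kappa$.

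A \emph{normal disc} to $H$ is a small disc $z\mapsto p+zv_H$, where $p\in H$ lies on no other hyperplane and $s_Hv_H=\zeta_Hv_H\neq0$. Turning it through the angle $2\pi/e_H$ defines a lift $l_H\in B$ of $s_H$. The elements $l_H^{e_H}$ are meridians, so their conjugates generate the kernel $\pi_1(V^\reg)$ of $B\to G$.

The next lemma follows the series computation of \cite[Section 3]{Op}, keeping track of equivariance.

\begin{lem}\label{lem:local}
Suppose that $\lambda(j)=j+\kappa_{H,j}$ is injective on $\Z$. On a normal disc to $H$, the solutions of \eqref{eq:kz} are
\[h(z)\,z^{-a_H}y\qquad(y\in E),\]
where $h$ is holomorphic, $h(0)=1$ and $h(\zeta_Hz)=s_Hh(z)s_H^{-1}$. For $y\in E_{H,j}$, this solution is an eigenvector of $l_H$ with eigenvalue $\exp(2\pi i\lambda(j)/e_H)$.
\end{lem}

\begin{proof}
On the disc the equation reads $z\phi'+A(z)\phi=0$, with $A(z)=\sum_{m\geq0}A_mz^m$ and $A_0=a_H$. By equivariance $A(\zeta_Hz)=s_HA(z)s_H^{-1}$. Hence $A_m$ lies in
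\[X_m=\bigoplus_{j=0}^{e_H-1}\Hom(E_{H,j},E_{H,j+m}).\]
For $h=\sum h_mz^m$ with $h_0=1$, we must solve
\[mh_m+[a_H,h_m]=-\sum_{l=1}^mA_lh_{m-l}\qquad(m\geq1).\]
By induction the right side lies in $X_m$. On $X_m$, the operator on the left has the eigenvalues $\lambda(j+m)-\lambda(j)\neq0$. So there is a solution with $h_m\in X_m$ for all $m$, and this is the equivariance of $h$. The series converges, since it is a formal solution of a linear system with a simple pole. Finally, for $y\in E_{H,j}$,
\[s_Hh(\zeta_H^{-1}z)(\zeta_H^{-1}z)^{-a_H}y=\exp(2\pi i\lambda(j)/e_H)\,h(z)z^{-a_H}y.\qedhere\]
\end{proof}

To $\sigma\in\Gamma$ we attach the parameter $\kappa(\sigma)_{C,j}=\sigma_C(j)-j$. By the lemma, the meridians act trivially on $E^{\kappa(\sigma)}$. So the solutions are single valued, and they form a representation of $G$.

\begin{defn}
This representation is denoted $\sigma E$. For $v\in V^\reg$, let $\Phi(v):\sigma E\to E$ be the isomorphism $\phi\mapsto\phi(v)$.
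\end{defn}

\begin{prop}\label{prop:phi}
Let $E\in\hat G$ and $\sigma\in\Gamma$.
\begin{enumerate}
\item[(i)] $\Phi$ is a rational function, homogeneous of degree $-c_E(\sigma)$, and $\Phi(gv)=g\Phi(v)g^{-1}$ for $g\in G$.
\item[(ii)] On a normal disc to $H\in C$ we have $\Phi=h(z)z^{-a_H}K$. Here $h$ is as in Lemma~\ref{lem:local}, and $K$ is a constant map taking $(\sigma E)_{H,\sigma_C(j)}$ isomorphically onto $E_{H,j}$. In particular $n_{C,\sigma_C(j)}(\sigma E)=n_{C,j}(E)$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (ii) is Lemma~\ref{lem:local}, and equivariance holds by the definition of the action. The element $\sum_Ha_H$ is central in $\C[G]$. Taking traces shows that it acts on $E$ by $c_E(\sigma)$. Contracting \eqref{eq:kz} with the Euler field now gives the homogeneity.

For large $N$, the function $\Phi\prod_H\alpha_H^N$ is holomorphic on every normal disc, by (ii). So its Laurent expansion along each $H$ has no polar part, and it extends to $V$ by Hartogs' theorem. An entire homogeneous function is a polynomial.
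\end{proof}

For translations and $G=W$, the next statement is the theorem of \cite{BC}. We use the deformation argument suggested in \cite{Op}. Over Artinian rings it needs no freeness hypothesis.

\begin{prop}\label{prop:action}
We have $\sigma'(\sigma E)\cong(\sigma'\sigma)E$. Consequently $\Gamma$ acts on $\hat G$.
\end{prop}

\begin{proof}
Let $x$ be a variable parameter, and put $(x\circ\sigma)_{C,j}=x_{C,\sigma_C(j)}$. Consider the two families of representations of $B$
\[E^{\kappa(\sigma)+x\circ\sigma}\quad\text{and}\quad(\sigma E)^x.\]
Both equal $\sigma E$ at $x=0$. By Lemma~\ref{lem:local}, for small $x$ both satisfy
\[\prod_{j=0}^{e_H-1}\Big(l_H-\exp\frac{2\pi i(j+x_{H,j})}{e_H}\Big)=0.\]
Let $S=\C[x]/\mathfrak m^N$, where $\mathfrak m$ is the ideal of $x=0$. Let $\mathcal H$ be the quotient of $S[B]$ by these relations, so that $\mathcal H/\mathfrak m\mathcal H=\C[G]$. Taylor expansion turns the two families into $\mathcal H$-modules that are free over $S$ of rank $\dim E$.

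Idempotents lift modulo a nilpotent ideal, so there is a projective $\mathcal H$-module $Y$ with $Y/\mathfrak mY\cong\sigma E$. By Nakayama's lemma, $Y$ maps onto both modules and is generated over $S$ by $\dim E$ elements. Both maps are therefore isomorphisms. As $N$ is arbitrary, the characters of the two families have the same Taylor series in $x$. Being entire, they agree everywhere.

Now take $x=\kappa(\sigma')$ and note that $\kappa(\sigma)+\kappa(\sigma')\circ\sigma=\kappa(\sigma'\sigma)$. This proves the first claim. Thus $\sigma$ is invertible on isomorphism classes. Since it respects direct sums and dimensions, it preserves irreducibility.
\end{proof}

\begin{rem}\label{rem:ex}
Let $G=W$.

(i) If $\kappa_{C,j}=\kappa_C$ does not depend on $j$, the solutions are $\prod_C\pi_C^{-\kappa_C}y$ with $y\in E$. So translations with $k_{C,j}$ independent of $j$ act trivially. Also, the element $\rho:j\mapsto j+1$ of $\Gamma$ acts by $\rho E=E\otimes\det$.

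(ii) For any integers $j_C$ there is a linear character $\chi$ with $\chi(s_H)=\zeta_H^{j_C}$ for $H\in C$, namely the one attached to $\prod_C\pi_C^{j_C}$. On $\chi^\kappa$, the element $l_H$ acts by $\exp(2\pi i(j_C+\kappa_{C,j_C})/e_C)$. Hence $\Sy$ acts faithfully on $\hat W$. It also follows that $E\mapsto E^\kappa$ is a permutation of $\hat W$ \emph{only} if $\kappa=\kappa(\sigma)$ for some $\sigma\in\Gamma$.
\end{rem}

\section{Symmetries of modules of covariants}

{\small We prove the symmetry for tensor products, and show that the condition defining $\Sy_U$ is needed.}
\vskip3mm

Everything rests on the following lemma, in which any number of tensor factors may be moved at once.

\begin{lem}\label{lem:key}
Let $E_1,\dots,E_r\in\hat G$ and $\sigma_1,\dots,\sigma_r\in\Gamma$, with associated functions $\Phi_1,\dots,\Phi_r$. Suppose that
\begin{equation}\label{eq:carry}
\Big\lfloor\frac{\sigma_{1,C}(j_1)+\dots+\sigma_{r,C}(j_r)}{e_C}\Big\rfloor=\Big\lfloor\frac{j_1+\dots+j_r}{e_C}\Big\rfloor
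\end{equation}
for each $C$ and all $j_1,\dots,j_r$ with $\prod_ln_{C,j_l}(E_l)\neq0$. Then multiplication by $\Phi=\Phi_1\otimes\dots\otimes\Phi_r$ is an isomorphism of $P^W$-modules
\[M(\sigma_1E_1\otimes\dots\otimes\sigma_rE_r)\longrightarrow M(E_1\otimes\dots\otimes E_r).\]
It commutes with $G$ and lowers degrees by $\sum_lc_{E_l}(\sigma_l)$.
\end{lem}

\begin{proof}
Put $E=\bigotimes E_l$ and $E'=\bigotimes\sigma_lE_l$. By Proposition~\ref{prop:phi}(i), $\Phi$ and $\Phi^{-1}$ are rational, $G$-equivariant, homogeneous of the required degrees, and regular on $V^\reg$. It remains to show that they take covariants to maps without poles along the hyperplanes. This can be tested on normal discs.

Fix a normal disc to $H\in C$. Put $e=e_C$ and $[j]=j-e\lfloor j/e\rfloor$. For a $W_H$-module $F$, the $W_H$-equivariant holomorphic germs from the disc to $F$ form the space
\[\mathcal M(F)=\bigoplus_{j\bmod e}z^{[j]}\,\C\{z^e\}\otimes F_{H,j}.\]
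By Proposition~\ref{prop:phi}(ii), $\Phi=h(z)D(z)$, where $h=\bigotimes h_l$ and $D$ is the tensor product of the maps $z^{-a_H}K_l$. The factor $h$ is holomorphic, invertible and equivariant, so it is an automorphism of $\mathcal M(E)$.

Put $J=\sum_lj_l$ and $J'=\sum_l\sigma_{l,C}(j_l)$. On the summand
\[\bigotimes_l(\sigma_lE_l)_{H,\sigma_{l,C}(j_l)}\subset E'_{H,J'},\]
the map $D$ is $z^{J-J'}$ times a constant isomorphism onto $\bigotimes_l(E_l)_{H,j_l}\subset E_{H,J}$. Condition \eqref{eq:carry} says precisely that $[J']+J-J'=[J]$. Therefore $D\mathcal M(E')=\mathcal M(E)$, and so $\Phi\mathcal M(E')=\mathcal M(E)$.
\end{proof}

\begin{thm}[Symmetry of covariants]\label{thm:main}
Let $U\neq0$ be any representation of $G$, let $E\in\hat G$, and let $\sigma\in\Sy_U$. There is a $G$-equivariant isomorphism of $P^W$-modules $M(U\otimes\sigma E)\to M(U\otimes E)$ that lowers degrees by $c_E(\sigma)$. In particular
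\begin{equation}\label{eq:main}
R_{U\otimes\sigma E}(T)=T^{c_E(\sigma)}R_{U\otimes E}(T).
\end{equation}
\end{thm}

\begin{proof}
For each irreducible summand $U'$ of $U$, apply Lemma~\ref{lem:key} to the representations $U',E$ and the elements $1,\sigma$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:opdam} is the case where $G=W$, $U$ is trivial, and $\sigma_C$ is the rotation $j\mapsto[j-b_C]$ of $\{0,\dots,e_C-1\}$. In the notation of \cite{Op}, with $E=\tau^*$, we then have $\sigma E=(\chi_b\otimes\tau(k_b))^*$ and $c_E(\sigma)=N(\tau,b)$.
\end{rem}

\begin{prop}\label{prop:sharp}
Let $G=W$ and $\sigma\in\Sy$. If \eqref{eq:main} holds for all linear characters $E$, then $\sigma\in\Sy_U$.
\end{prop}

\begin{proof}
Put $\psi_C(j)=\sum_{u=0}^{e_C-1}n_{C,u}(U)\lfloor(j+u)/e_C\rfloor$. Take $E=\chi$ as in Remark~\ref{rem:ex}(ii), differentiate \eqref{eq:main} at $T=1$, and use \eqref{eq:gutkin}. We obtain
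\[\sum_C|C|\,e_C\big(\psi_C(\sigma_C(j_C))-\psi_C(j_C)\big)=0\]
for all choices of the $j_C$. Hence $\psi_C\circ\sigma_C-\psi_C$ is constant for each $C$. Its sum over $\{0,\dots,e_C-1\}$ is zero, so $\psi_C\circ\sigma_C=\psi_C$. Every term of $\psi_C$ is nondecreasing in $j$, so each term takes the same value at $j$ and at $\sigma_C(j)$. Thus $\sigma\in\Sy_U$.
\end{proof}

\section{Characters of the monodromy}

{\small We compute the character of $\sigma E$ by restricting the connection to a suitable arc.}
\vskip3mm

Let $g\in G$. Choose a basis $v_1,\dots,v_n$ of $V$ and distinct rational numbers $\theta_1,\dots,\theta_n$ such that $gv_l=\exp(2\pi i\theta_l)v_l$. Put
\[\nu_H=\min\{\theta_l;\ v_l\notin H\}.\]
For lifts of regular elements, the following trace formula is that of Brou\'e and Michel \cite{BM}. Ordering the eigenspaces of a general element is an idea used for Coxeter groups by He and Nie \cite{HN}, in connection with the good elements of Geck and Michel \cite{GM}.

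\begin{thm}\label{thm:char}
There is a lift $b\in B$ of $g$ such that, for every $E$ and every parameter $\kappa$,
\begin{equation}\label{eq:char}
\tr(b\,|\,E^\kappa)=\tr\Big(g\exp\Big(2\pi i\sum_{H\in\cA}\nu_Ha_H\Big)\Big|\,E\Big).
\end{equation}
In particular, for $\kappa=\kappa(\sigma)$ the right side equals $\chi_{\sigma E}(g)$.
\end{thm}

\begin{proof}
Let $m$ be a common denominator of the $\theta_l$. Put $\xi=\exp(2\pi i/m)$ and $x(z)=\sum_lz^{m\theta_l}v_l$. Then $x(\xi z)=gx(z)$, and $\alpha_H(x(z))$ has order $m\nu_H$ at $z=0$. So $x$ maps a small punctured disc into $V^\reg$. Let $b$ be the lift of $g$ given by turning this disc through the angle $2\pi/m$.

Restriction along $x$ identifies $E^\kappa$ with the solution space of
\[z\phi'+A(z)\phi=0.\]
Here $A$ is holomorphic, $A(\xi z)=gA(z)g^{-1}$, and $A(0)=mR$ with $R=\sum_H\nu_Ha_H$. The element $b$ acts by $\phi(z)\mapsto g\phi(\xi^{-1}z)$.

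The same rule defines an operator $b_\epsilon$ on the solutions of $z\phi'+A(\epsilon z)\phi=0$, for $0\le\epsilon\le1$. Its trace is continuous in $\epsilon$. For $\epsilon>0$, rescaling $z$ shows that $b_\epsilon$ is conjugate to $b$. Hence $\tr\,b=\tr\,b_0$. For $\epsilon=0$ the solutions are $z^{-mR}y$ with $y\in E$. Since $g$ commutes with $R$, the operator $b_0$ acts on $y$ by $g\exp(2\pi iR)$.
\end{proof}

\begin{cor}\label{cor:par}
Let $G=W$ and $\sigma\in\Gamma$.
\begin{enumerate}
\item[(i)] If $E\in\hat W$, a scalar $\zeta\in W$ acts on $\sigma E$ by $\zeta^{c_E(\sigma)}$ times its action on $E$.
\item[(ii)] The operation $\sigma$ commutes with restriction to, and induction from, the stabilizer $W_v$ of any $v\neq0$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is the homogeneity of the solutions. By Steinberg's theorem, $W_v$ is the reflection group whose hyperplanes are the $H\ni v$. For $g\in W_v$ take $v_1=v$ and $\theta_1=0$, with the other $\theta_l$ positive. Then $\nu_H=0$ unless $v\in H$, so \eqref{eq:char} is the same formula for $W$ and for $W_v$. This treats restriction. Induction follows by Frobenius reciprocity, because $\sigma$ permutes the irreducible characters of both groups.
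\end{proof}

\section{Completeness of the symmetries}

{\small We show that KZ monodromy gives no symmetry of the fake degrees beyond $\Sy$. In this section $G=W$.}
\vskip3mm

\begin{thm}\label{thm:converse}
Let $W$ be any complex reflection group. Let $\sigma=\sigma_0t\in\Gamma$, with $\sigma_0\in\Sy$ and $t\in L$. Then $R_{\sigma E}/R_E$ is a power of $T$ for every $E\in\hat W$ if and only if $t$ acts trivially on $\hat W$.

Hence the permutations of $\hat W$ of the form $E\mapsto E^\kappa$ that preserve fake degrees up to powers of $T$ form a group isomorphic to $\prod_C\Sy_{e_C}$.
\end{thm}

We first list the known results that we use. Degrees, codegrees and the structure of the exceptional groups are taken from \cite{LT}.

Let $\zeta$ be a root of unity of order $d$, and let $V(w,\zeta)$ be the $\zeta$-eigenspace of $w$. Let $a(d)$ and $b(d)$ be the numbers of degrees and of codegrees divisible by $d$. By \cite{Sp} and \cite[Chapter 11]{LT}:
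\begin{enumerate}
\item[(S)] The largest dimension of a space $V(w,\zeta)$ is $a(d)$, and $W$ is transitive on those of this dimension. They meet $V^\reg$ if and only if $a(d)=b(d)$. In that case the corresponding elements $w$ are called regular, and they form one conjugacy class. The centralizer of such a $w$ acts faithfully on $V(w,\zeta)$, as a reflection group whose degrees are the $d_l$ divisible by $d$.
\end{enumerate}

The characters of the $E^\kappa$, for $E\in\hat W$, are the irreducible characters of the generic Hecke algebra, with parameters $u_{C,j}=\exp(2\pi i(j+\kappa_{C,j})/e_C)$. This is shown in \cite[Section 6]{Op}, under hypotheses that are now theorems (see \cite{Et}). So a translation acts trivially on $\hat W$ if it fixes the roots of the $u_{C,j}$ that occur in the character values. The known character fields give the following.
\begin{enumerate}
\item[(H1)] For $G(m,p,n)$ with $n\geq3$, only $p$-th roots of the parameters of the coordinate hyperplanes occur \cite{Ar,Ma}. So a translation acts trivially if its $k_{C,j}$ are divisible by $p$ on that orbit. For $p=m$ there is no such orbit, and all translations act trivially.
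\item[(H2)] If $W$ is irreducible and generated by $n$ reflections, then $t^{|Z(W)|}$ acts trivially for every $t\in L$ (\cite[Proposition 7.2]{Ma}, in the form recalled in \cite[Section 7]{Op}).
\end{enumerate}

\subsection*{Reductions}

The elements $\sigma$ with the property in the theorem form a subgroup of $\Gamma$. It contains $\Sy$, by Theorem~\ref{thm:main}. So its intersection $L_0$ with $L$ is normal in $\Gamma$. Translations preserve local data, so by \eqref{eq:gutkin} the power of $T$ is trivial for them:
\[L_0=\{t\in L;\ R_{tE}=R_E\text{ for all }E\}.\]
We must prove that every $t\in L_0$ acts trivially. The last sentence of the theorem then follows from Remark~\ref{rem:ex}(ii).

Fix $t\in L_0$. Since $\rho^kt\rho^{-k}\in L_0$, we have
\begin{equation}\label{eq:det}
R_{tE\otimes\det^k}=R_{E\otimes\det^k}\qquad(k\in\Z).
\end{equation}
For a representation $E'$ of $W_v$, the covariants of $E'$ and of $\Ind_{W_v}^WE'$ have the same Hilbert series. By Corollary~\ref{cor:par}(ii), $t$ therefore preserves the fake degrees of $W_v$. By induction on $|W|$, we may assume that $t$ acts trivially for every proper subgroup $W_v$.

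The fixed space $V^W$ plays no role, so assume it is zero. If $W$ is reducible, it is a product of two proper subgroups of the form $W_v$. An irreducible representation is determined by its restrictions to the two factors, and we are done. So let $W$ be irreducible, and regard its centre $Z$ as a group of scalars.

The action of $Z$ on $E\in\hat W$ is determined by the degree of any nonzero homogeneous covariant, hence by $R_E$. Thus $Z$ acts in the same way on $E$ and $tE$. By Corollary~\ref{cor:par}(i),
\begin{equation}\label{eq:centre}
|Z|\text{ divides }c_E(t)\qquad(E\in\hat W).
\end{equation}

Call $w\in W$ \emph{settled} if $\chi_{tE}(w)=\chi_E(w)$ for all $E\in\hat W$. This property is invariant under multiplication by $Z$. We have to show that all elements are settled.

\begin{lem}\label{lem:settled}
\begin{enumerate}
\item[(i)] An element with an eigenvalue in $Z$ is settled.
\item[(ii)] Let $r\geq1$. Suppose that $\dim V(w,\zeta)\leq r$ for all unsettled $w$, and that the unsettled $w$ with $\dim V(w,\zeta)=r$ are determined up to conjugacy by their determinant. Then there are no such $w$.
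\item[(iii)] If $\dim V(w,\zeta)=a(d)>0$ and the pointwise stabilizer of $V(w,\zeta)$ has rank at most one, then $w$ is settled. In particular, regular elements are settled.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Up to $Z$, such an element lies in a proper subgroup $W_v$.

(ii) The class function $f=\chi_{tE}-\chi_E$ vanishes on settled elements. By \eqref{eq:molien} and \eqref{eq:det},
\[\sum_{w\in W}\frac{f(w)\det(w)^k}{\det(1-Tw^{-1})}=0\qquad(k\in\Z).\]
The coefficient of $(T-\zeta)^{-r}$ gives $\sum\beta_wf(w)\det(w)^k=0$. The sum runs over representatives of the classes in question, and the $\beta_w$ are nonzero and independent of $k$. The determinants are distinct, so each $f(w)$ is zero. This holds for every $E$, so these classes would be settled.

(iii) Let $W'$ be the stabilizer. By (S), every element whose $\zeta$-eigenspace has dimension $a(d)$ is conjugate to an element of $wW'$. The determinant is injective on this coset, so (ii) applies.
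\end{proof}

In particular, $w$ is settled if it has an eigenvalue whose order $d$ satisfies $a(d)=b(d)=1$. We now go through the classification. Put $\omega=\exp(2\pi i/3)$, and let $\mu_d$ be the group of $d$-th roots of unity.

\subsection*{Rank at most two}

Let $\zeta$ be an eigenvalue of $w$. If $\zeta\in Z$, use Lemma~\ref{lem:settled}(i). Otherwise $n=2$ and $a(d)=1$, and Lemma~\ref{lem:settled}(iii) applies.

\subsection*{The groups $G(m,p,n)$ with $n\geq3$}

By (H1) we may assume that $e=m/p>1$, and that $t$ is zero except on the orbit of coordinate hyperplanes. There it is $j\mapsto j+ek_j$. By Remark~\ref{rem:ex}(i) we may also assume $k_0=0$.

Let $E_j=\C^n$, with basis $y_1,\dots,y_n$, where a monomial matrix acts through the $j$-th powers of its nonzero entries. For $0<j<e$, the solutions of \eqref{eq:kz} in $E_j$ are spanned by the $x_l^{-ek_j}y_l$. Hence $tE_j\cong E_{j+ek_j}$.

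The representation $E_j$ has the covariant $(x_1^j,\dots,x_n^j)$. So $E_{j+ek_j}$ also has a nonzero covariant of degree $j$. Equivariance under the reflections in $x_l=0$ forces its $l$-th coordinate to be a multiple of $x_l^j$. Equivariance under all diagonal matrices of $W$ then forces $ek_j\equiv0\pmod m$. Thus $p$ divides every $k_j$, and (H1) applies.

\subsection*{The groups $G_{25}$, $G_{26}$, $F_4$ and $G_{32}$}

Suppose that $w$ is unsettled.

For $G_{25}$ the degrees are $6,9,12$, the codegrees are $0,3,6$, and $Z=\mu_3$. Eigenvalues of order $4$, $9$ or $12$ are excluded. So all eigenvalues lie in $-\mu_3$, and $w^3=-1$. But $-1\notin W$.

For $G_{26}$ the degrees are $6,12,18$, the codegrees are $0,6,12$, and $Z=\mu_6$. Orders $9$ and $18$ are excluded. So all three eigenvalues lie in $i\mu_6$, which contradicts $\det w\in\mu_6$.

In $F_4$, an element without the eigenvalues $\pm1$ has characteristic polynomial $\Phi_3^2$, $\Phi_4^2$, $\Phi_6^2$, $\Phi_8$ or $\Phi_{12}$, where $\Phi_d$ denotes the cyclotomic polynomial \cite{Ca}. All these elements are regular.

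For $G_{32}$ the degrees are $12,18,24,30$, the codegrees are $0,6,12,18$, and $Z=\mu_6$. Orders divisible by $5$ or $8$ are excluded. The characteristic polynomial is defined over $\Q(\omega)$. An eigenvalue of order $9$ or $18$ has degree three over this field, and would leave a fourth eigenvalue in $Z$. So, up to $Z$, the eigenvalues are $\pm i$ and $\pm i\omega^k$. Here $k\in\{1,2\}$, because $w$ is not regular.

Now $w=w^9w^4$, and $w^9$ is regular of order four. The centralizer of $w^9$ acts on $V(w^9,i)$ as $G_{10}$, and $w^4$ acts there as a reflection of determinant $\omega^k$. Such reflections form one class in $G_{10}$. So $w$ is determined up to conjugacy by $k$, hence by $\det w=\omega^{2k}$. Lemma~\ref{lem:settled}(ii), with $\zeta=i$ and $r=1$, gives a contradiction.

\subsection*{The remaining groups other than $G_{29}$ and $G_{31}$}

Each of the eleven remaining groups has a single class of reflections $s$, of order two. Let $N=|\cA|$, and let $\delta$ be the translation with $a_H=1-s_H$. By Remark~\ref{rem:ex}(i) we may assume $t=\delta^m$. Then $c_E(t)=mc_E$, where
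\[c_E=N\big(1-\chi_E(s)/\chi_E(1)\big).\]
We leave $G_{29}$ and $G_{31}$ aside for the moment. By (H2), it suffices to show that $|Z|$ divides $m$. For $E_6$ we have $|Z|=1$. For the other groups we apply \eqref{eq:centre} to the following characters of $W/Z$, whose values are in \cite{At}.
\[
\begin{array}{c|c|c|c|c|c|c}
W&|Z|&N&W/Z&\chi_E(1)&\chi_E(s)&c_E\\ \hline
H_3&2&15&A_5&4&0&15\\
G_{24}&2&21&L_3(2)&8&0&21\\
G_{27}&6&45&A_6&8&0&45\\
G_{27}&6&45&A_6&9&1&40\\
G_{33}&2&45&U_4(2)&64&0&45\\
E_7&2&63&Sp_6(2)&512&0&63\\
G_{34}&6&126&U_4(3).2&729&\pm81&126\mp14
\end{array}
\]
This proves the claim for $H_3$, $G_{24}$, $G_{27}$, $G_{33}$ and $E_7$, and shows that $3$ divides $m$ for $G_{34}$. The groups $H_4$, $E_8$ and $G_{34}$ have stabilizers $W_v$ of type $H_3$, $E_7$ and $G_{33}$, whose fake degrees $t$ also preserves. So $m$ is even for these three groups. As their centres have orders $2$, $2$ and $6$, this finishes them.

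\subsection*{The groups $G_{29}$ and $G_{31}$}

Here $Z=\mu_4$, and $N=40$ or $60$ respectively. The group $W$ is defined over $\Q(i)$, and all its characters take values in this field \cite{Be}. It has a normal subgroup $Q=\mu_4\circ2^{1+4}$, generated by $i$ and the tensor products of two Pauli matrices. The group $Q$ is irreducible on $V$, and $Q/Z$ is elementary abelian of order $16$. The reflections fall into $Q$-conjugacy classes of size four. For $G_{29}$ we have $W/Q\cong\Sy_5$, and the reflections map to the transpositions.

\emph{Step 1: $m$ is even.} For $G_{31}$ take $E=V$. For $G_{29}$ take the tensor product of $V$ with the standard four dimensional representation of $\Sy_5$. It is irreducible because $V$ is irreducible on $Q$. In both cases $c_E=30$, and \eqref{eq:centre} applies.

\emph{Step 2: if $E\in\hat W$ and $4\nmid c_E$, then $\chi_E$ vanishes on all elements of trace zero.} First suppose that $Z$ acts trivially on some $E'\in\hat W$. Modulo $Z$, the $Q$-class of a reflection $s$ is a coset of a subgroup of order four of $Q/Z$. Its sum therefore acts on $E'$ as $4s\epsilon_s$, with $\epsilon_s$ an idempotent of $\Q[Q/Z]$. The group $W/Z$ and the idempotents of $\Q[Q/Z]$ generate a ring that is finite over $\Z$. So $(N-c_{E'})/4$ is an algebraic integer, and $4$ divides $c_{E'}$.

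Now let $4\nmid c_E$. Translations preserve local data, so $c_{\delta^kE}=c_E$ for all $k$. Hence $Z$ acts trivially on no $\delta^kE$. By Corollary~\ref{cor:par}(i), this forces $i\in Z$ to act on $E$ by $\pm i$. The only irreducible representations of $Q$ with this property are $V$ and $V^*$. Thus $E$ is the tensor product of $V$ or $V^*$ with a representation of $W/Q$, and the claim follows.

\emph{Step 3: all elements are settled.} The degrees are $4,8,12,20$, respectively $8,12,20,24$. The codegrees are $0,8,12,16$, respectively $0,12,16,28$. Suppose that $w$ is unsettled. Eigenvalues of order $5$, $10$, $20$ or $24$ are excluded. So the characteristic polynomial is a product of two irreducible quadratics over $\Q(i)$, whose roots have order $8$ or lie in $\omega^{\pm1}\mu_4$. The quadratics are distinct, since otherwise $w$ is regular. As $\det w=\pm1$, there are two cases, up to $Z$:
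\begin{enumerate}
\item[(A)] $w$ has eigenvalues $\omega^{\pm1}$ on a plane $X$ and $i^k\omega^{\pm1}$ on a plane $Y$, with $i^k\neq1$;
\item[(B)] $w$ has eigenvalues $\pm e^{2\pi i/8}$ on a plane $X$ and $\pm ie^{2\pi i/8}$ on a plane $Y$.
\end{enumerate}
In both cases $W$ contains $\eta=1_X\oplus(-1_Y)$, which is a power of $w^3$ in case (A) and equals $-iw^2$ in case (B). The reflections fixing $X$ therefore come in pairs $s,\eta s$. So
\[y=\sum_{H\supset X}(1-s_H)=\sum_{\rm pairs}\big(2-(1+\eta)s\big).\]
The element $y$ is central in the group algebra of the pointwise stabilizer of $X$, and is semisimple with integer eigenvalues. These are even, since $(1+\eta)/2$ is a central idempotent of that algebra.

Apply Theorem~\ref{thm:char} with $v_1,v_2\in X$ and $v_3,v_4\in Y$. Take $\theta_1=1/3$ in case (A) and $\theta_1=1/8$ in case (B). We can arrange that $\theta_3-\theta_1\in\frac14\Z$ and $\theta_1<\theta_3<\theta_2,\theta_4$. The hyperplanes are defined over $\Q(i)$. So a hyperplane containing $v_1$ also contains its Galois conjugate, and hence $X$; likewise for $v_3$ and $Y$. It follows that $\nu_H=\theta_3$ if $H\supset X$, and $\nu_H=\theta_1$ otherwise. On $E\in\hat W$ we get
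\[\sum_H\nu_Ha_H=m\theta_1c_E+m(\theta_3-\theta_1)y.\]
By Step 1, the last term has integer eigenvalues. Hence
\[\chi_{tE}(w)=\exp(2\pi i\,m\theta_1c_E)\,\chi_E(w).\]
Suppose that $\chi_E(w)\neq0$. In case (A), the factor is a cube root of unity lying in $\Q(i)$, so it is $1$. In case (B), $w$ has trace zero. So $4$ divides $c_E$ by Step 2, and the factor is again $1$. Thus $w$ is settled.

This completes the proof of Theorem~\ref{thm:converse}. \qed

\begin{rem}
The hypothesis must be imposed on all irreducible representations at once. The table in \cite{GG} shows that for $G_{13}$ a KZ twist can move the reflection representation while keeping its exponents $7$ and $11$. We do not know a proof of Theorem~\ref{thm:converse} that avoids the classification.
\end{rem}

\section{Applications}

We end with three consequences of Theorems~\ref{thm:main} and~\ref{thm:char}.

The first concerns differential forms. The local data of $\Lambda^pV^*$ are supported on $u\equiv0,-1$, and those of $\Lambda^pV^*\otimes\Lambda^qV$ on $u\equiv0,\pm1$. Theorem~\ref{thm:main} therefore gives the following.

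\begin{cor}
Let $E\in\hat G$, and let $\sigma\in\Sy$ satisfy $\sigma_C(0)=0$ for all $C$. Then
\[\sum_pR_{\Lambda^pV^*\otimes\sigma E}(T)\,y^p=T^{c_E(\sigma)}\sum_pR_{\Lambda^pV^*\otimes E}(T)\,y^p.\]
If each $\sigma_C$ also fixes $e_C-1$, the same holds with $\Lambda^pV^*\otimes\Lambda^qV$ in place of $\Lambda^pV^*$, for every $q$.
\end{cor}

No nontrivial element of the group in Theorem~\ref{thm:opdam} satisfies this hypothesis. As an example, take $W=G_4$ and the transposition $\sigma=(1\,2)$. Then $\sigma V=V^*$ and $c_V(\sigma)=2$, and indeed
\[R_{V^*\otimes V}=1+T^2+T^4+T^6,\qquad R_{V^*\otimes V^*}=T^2+T^4+T^6+T^8.\]

The second uses the equivariance in Theorem~\ref{thm:main}. Let $R_E(g;T)$ be the graded trace of $g\in G$ on $M(E)/P^W_+M(E)$, where $P_+^W$ is the ideal of invariants without constant term. This is the twisted fake degree of the coset $gW$.

\begin{cor}
For $E\in\hat G$, $\sigma\in\Sy_U$ and $g\in G$,
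\[R_{U\otimes\sigma E}(g;T)=T^{c_E(\sigma)}R_{U\otimes E}(g;T).\]
Moreover, for every finite group $G\subset GL(V)$, the $P^G$-modules $(P\otimes U\otimes\sigma E)^G$ and $(P\otimes U\otimes E)^G$ are isomorphic, up to the shift of degrees by $c_E(\sigma)$.
\end{cor}

The modules in the last statement need not be free, so the statement is stronger than an identity of Molien series.

The third concerns the generic Hecke algebra, so let $G=W$. Number the eigenvectors in Theorem~\ref{thm:char} so that $\theta_1<\dots<\theta_n$. Let $z_l$ be the sum of the $a_H$ with $v_1,\dots,v_l\in H$, so that $z_0=\sum_Ha_H$. Then
\[\sum_H\nu_Ha_H=\theta_1z_0+\sum_{l=1}^{n-1}(\theta_{l+1}-\theta_l)z_l.\]
The $z_l$ are central in the group algebras of a chain of parabolic subgroups. They commute with each other and with $g$, and their eigenvalues are rational linear forms in $\kappa$. So \eqref{eq:char} writes the Hecke character at $b$ as an explicit combination of monomials in roots of the parameters $u_{C,j}$.

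Letting $g$ run through the conjugacy classes of $W$, we get a square table. It is invertible, because it specializes at $\kappa=0$ to the character table of $W$. Thus \eqref{eq:char} gives a character table of the generic Hecke algebra of every complex reflection group, in a form that makes the radicals of \cite[Theorem 6.7]{Op} explicit.

\end{document}
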